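\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title[Bifurcation without non-degeneracy in central force problems]{Bifurcation without non-degeneracy in central force problems: sharp conditions and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

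\begin{abstract}
We study periodic solutions of small electromagnetic perturbations of the central force problem
\[
\frac{\dd}{\dd t}\bigl(\varphi(\dot x)\bigr)=V'(|x|)\frac{x}{|x|},\qquad x\in\R^d\setminus\{0\},\quad d\ge3,
\]
in a setting which covers classical and relativistic mechanics. For $d=3$, Boscaggin, Feltrin and Papini proved that a non-degenerate manifold of non-circular periodic solutions gives rise to five solutions with fixed period and to one solution with fixed energy. We show that, at fixed energy, such a manifold persists under all small perturbations if and only if the apsidal angle, as a function of the angular momentum, has no local extremum there. In this case at least four closed orbits bifurcate when $d=3$, and this number is optimal. In dimension $d$ we find $2d-2$ closed orbits, provided that the unperturbed ones have at least three pericentres. At fixed period, non-degeneracy is replaced by a degree condition. The results apply to relativistic homogeneous potentials, for which isoenergetic non-degeneracy is shown to fail in two intervals of exponents.
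\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

A particle in a central field moves according to the equation
\begin{equation}\label{eq-0}
\frac{\dd}{\dd t}\bigl(\varphi(\dot x)\bigr)=V'(|x|)\frac{x}{|x|},\qquad x\in\R^d\setminus\{0\},
\end{equation}
where $\varphi(v)=mv$ in Newtonian mechanics and $\varphi(v)=mv/\sqrt{1-|v|^2/c^2}$ in special relativity. By symmetry, a periodic solution $x^*$ belongs to a whole manifold of periodic solutions,
\begin{equation}\label{def-M}
\MM=\bigl\{Mx^*(\cdot-\theta)\colon M\in O(d),\ \theta\in\R\bigr\}.
\end{equation}
A small perturbation usually destroys $\MM$, and one asks how many periodic solutions are left near it. They may be required to have the period of $x^*$ (the \emph{fixed-period problem}) or, for autonomous perturbations, its energy (the \emph{fixed-energy problem}).

For circular $x^*$, these questions were studied by Ambrosetti and Coti Zelati \cite{AmCo} and by Ambrosetti and Bessi \cite{AmBe}, using the perturbation theory for non-degenerate critical manifolds of \cite{AmCoEk}; the relativistic Kepler problem is treated in \cite{BFP25}. For non-circular $x^*$ and $d=2$, they were studied by Boscaggin, Dambrosio and Feltrin \cite{BDF21,BDF24,BDF24ch,BDF3}. Let $\tau(h,L)$ and $\Theta(h,L)$ be the radial period and the apsidal angle of the orbit with energy $h$ and angular momentum $L$. The non-degeneracy conditions used in these papers can be written as
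\begin{equation}\label{eq-nd}
\det \mathrm{D}(\tau,\Theta)\ne0\quad\text{(fixed period)},\qquad \partial_L\Theta\ne0\quad\text{(fixed energy)}.
\end{equation}
In the plane the components of $\MM$ are tori, so that theorems of Poincar\'e--Birkhoff type, which only need a twist, are also available; see \cite{BDF3,FGG,FoGi}.

In space $\MM$ is no longer a torus. This case was settled under \eqref{eq-nd} by Boscaggin, Feltrin and Papini \cite{BFP26}, whose work is our starting point. For electromagnetic perturbations in $\R^3$, they obtain five solutions of the fixed-period problem and one solution of the fixed-energy problem \cite[Theorems~5.8 and~5.9]{BFP26}. They leave open the multiplicity at fixed energy \cite[Remark~5.3]{BFP26}, as well as the validity of \eqref{eq-nd} for relativistic homogeneous potentials other than the Keplerian one. Their later paper \cite{BFP26b} goes in a different direction and provides one orbit of prescribed energy for relativistic Keplerian problems outside the perturbative regime.

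Here we determine the multiplicity at fixed energy and replace \eqref{eq-nd} by topological conditions. For $d\ge3$ we consider
\begin{equation}\label{eq-main}
\frac{\dd}{\dd t}\bigl(\varphi(\dot x)\bigr)=V'(|x|)\frac{x}{|x|}+\nabla_xU-\partial_tA+\bigl((\mathrm{D}_xA)^\top-\mathrm{D}_xA\bigr)\dot x .
\end{equation}
When $d=3$, the last term is the magnetic force $\dot x\wedge\operatorname{curl}_xA$. Our standing assumptions are the following.
\begin{itemize}
\item[$(H_1)$] $\varphi(v)=f(|v|)v/|v|$, where $f\colon[0,a)\to[0,b)$, with $a,b\in(0,+\infty]$, is a homeomorphism of class $\mathcal C^1$ on $(0,a)$ with $f'>0$.
\item[$(H_2)$] $V\in\mathcal C^2((0,+\infty))$.
\item[$(H_3)$] $U(t,x)\in\R$ and $A(t,x)\in\R^d$ are continuous on $\R\times(\R^d\setminus\{0\})$, together with $\partial_tA$ and their $x$-derivatives up to order two.
\end{itemize}
The pair $(U,A)$ will be small in the $\mathcal C^2$ sense with respect to $x$. Let $x^*$ be a non-circular non-rectilinear periodic solution of \eqref{eq-0}, with energy $h^*$ and angular momentum $L^*$. For $d=3$, our result on the fixed-energy problem is as follows (see Theorems~\ref{th-energy} and~\ref{th-iff} and Proposition~\ref{prop-sharp}).
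\begin{quote}
\emph{Closed orbits of energy $h^*$ bifurcate from $\MM$ for all small perturbations if and only if $L^*$ is not a local extremum point of $\Theta(h^*,\cdot)$. In this case there are at least four of them, and four cannot be replaced by five.}
\end{quote}
The same criterion holds in every dimension $d\ge3$. If $x^*$ has at least three pericentres, the number of orbits is at least $2d-2$, and this is optimal for odd $d$.

For the fixed-period problem, we obtain five solutions if $d=3$ and four if $d\ge4$, assuming only that the map $(\tau,\Theta)$ has non-zero Brouwer degree (Theorem~\ref{th-period}). This condition is also necessary, except possibly where the whole matrix $\mathrm{D}(\tau,\Theta)$ vanishes. We do not decide that case, nor whether the fixed-period counts are optimal.

Both conditions can be checked from the values of $\tau$ and $\Theta$ on the boundary of a region, without computing derivatives. We use this to treat the equation
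\begin{equation}\label{eq-rel}
\frac{\dd}{\dd t}\Biggl(\frac{\dot x}{\sqrt{1-|\dot x|^2}}\Biggr)=-\frac{x}{|x|^{\alpha+2}},\qquad \alpha<2,\ \alpha\ne0,
\end{equation}
for which we find explicit intervals of resonances that all produce bifurcation. We also prove that, for $\alpha\in(-3,-2)\cup(0,1)$, some non-circular periodic manifolds of \eqref{eq-rel} do not persist at fixed energy. Thus the non-degeneracy of the classical homogeneous problem \cite{BDF3} does not carry over to the relativistic one.

The proofs are finite-dimensional and use no action-angle coordinates. At fixed period, we combine Poincar\'e's generating function \cite{We72} with a cup-length estimate in the manner of Conley and Zehnder \cite{CoZe}. At fixed energy, we apply to the pericentre return map a discrete version of the reduction of Weinstein, Moser and Bottkol \cite{We73,We78,Mo,Bo}. The angular momentum is kept as a variable of the reduced problem, which is why non-degeneracy is not needed. Counting closed orbits by the category of a quotient space is also an idea from \cite{We73,We78}, suggested for the present problem in \cite[Remark~5.3]{BFP26}. The quotient turns out to be a Stiefel manifold modulo a finite cyclic group, and for $d=3$ it is a lens space.

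\medskip

Section~\ref{sec-2} fixes the Hamiltonian setting. Section~\ref{sec-3} describes the non-circular solutions of \eqref{eq-0} and the topology of the manifolds they fill. Section~\ref{sec-4} contains two lemmas of critical point theory. The main results are stated and proved in Section~\ref{sec-5}, which ends with the application to \eqref{eq-rel}.

\medskip

A solution is \emph{circular} if $|x|$ is constant and \emph{rectilinear} if $x/|x|$ is constant. A \emph{closed orbit} is a periodic solution of an autonomous system, taken up to time-translations. Local extrema are not required to be strict. Finally, $\T=\R/\Z$, and $\cat(X)$ is the least cardinality of a cover of $X$ by open sets contractible in $X$.

\section{Hamiltonian formulation}\label{sec-2}

Let $G(s)=\int_0^sf^{-1}$. As in \cite[Section~2]{BFP26}, setting $p=\varphi(\dot x)+A(t,x)$ and $z=(x,p)$ turns \eqref{eq-main} into
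\begin{equation}\label{eq-HS}
\dot z=X_\HH(t,z)=(\nabla_p\HH,-\nabla_x\HH),\qquad \HH=G(|p-A(t,x)|)-V(|x|)-U(t,x).
\end{equation}
In the autonomous case, the value of $\HH$ is the energy. We write $\phi^t(z)$ for the solution with value $z$ at time $0$, and $\HH_0$, $\phi_0^t$ for the objects corresponding to $U=0$, $A=0$. For a compact interval $K\subset(0,+\infty)$, let
\[
\|(U,A)\|_K=\sup_{t\in\R,\ |x|\in K}\ \sum_{j=0}^2\bigl(|\mathrm{D}_x^jU|+|\mathrm{D}_x^jA|\bigr).
\]
Consider a compact $\phi_0$-invariant set on which $|x|$ is interior to $K$ and $0<|p|<b$. Near this set, $\HH\to\HH_0$ with two $z$-derivatives as $\|(U,A)\|_K\to0$. Hence $\phi^t\to\phi_0^t$ in $\mathcal C^1$ there, uniformly for bounded $t$.

We use the forms $\lambda=\frac12(\langle p,\dd x\rangle-\langle x,\dd p\rangle)$ and $\omega=\dd\lambda$, so that $\lambda_z=\frac12\omega(z,\cdot)$ and $\omega(X_\HH,\cdot)=-\dd_z\HH$. For any smooth one-form $\vartheta$ and any $\mathcal C^1$ family of paths $c_s\colon[0,1]\to X$ in a manifold, Stokes' theorem gives
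\begin{equation}\label{eq-var}
\frac{\dd}{\dd s}\int_{c_s}\vartheta=\vartheta(\partial_sc)\Big|_{t=0}^{t=1}+\int_0^1\dd\vartheta(\partial_sc,\partial_tc)\,\dd t .
\end{equation}
Two standard consequences will be needed. First,
\begin{equation}\label{eq-exact}
(\phi^T)^*\lambda-\lambda=\dd\mathcal A_T,\qquad \mathcal A_T(z)=\int_0^T\bigl(\lambda(X_\HH)-\HH\bigr)(t,\phi^t(z))\,\dd t .
\end{equation}
Second, if $\vartheta=\lambda$ and the $c_s$ are arcs of orbits of an autonomous system on one energy level, then the last integral in \eqref{eq-var} vanishes.

\section{Non-circular solutions and their manifolds}\label{sec-3}

In this section we parametrize the region filled by the non-circular solutions of \eqref{eq-0}, and then compute the topological invariants which will count the bifurcating solutions.

\subsection{Radial period and apsidal angle}\label{sec-3.1}

The angular momentum $\mathcal L=(|x|^2|p|^2-\langle x,p\rangle^2)^{1/2}$ is a first integral of \eqref{eq-0}, positive on non-rectilinear solutions. Its Hamiltonian flow $\psi^\theta$ rotates $x$ and $p$ by the angle $\theta$ in the oriented plane they span, and commutes with $\phi_0^t$. Put
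\[
\Phi(h,r)=r^2\bigl(G^{-1}(h+V(r))\bigr)^2 .
\]
Along a solution with $(\HH_0,\mathcal L)=(h,L)$ and $r=|x|$, we have
\begin{equation}\label{eq-radial}
\langle x,p\rangle^2=\Phi(h,r)-L^2,\qquad \frac{\dd}{\dd t}\langle x,p\rangle=\frac{G'(|p|)}{2r|p|}\,\partial_r\Phi(h,r).
\end{equation}

By a \emph{regular family} we mean an open set $\OO\subset\R\times(0,+\infty)$, with continuous functions $0<r_-<r_+$ on it, such that for every $y=(h,L)\in\OO$ the function $\Phi(h,\cdot)-L^2$ is positive on $(r_-(y),r_+(y))$ and has simple zeros at $r_\pm(y)$. By \eqref{eq-radial} and uniqueness, a solution reaching a multiple zero is circular. Therefore, by the implicit function theorem, every non-circular non-rectilinear periodic solution belongs to a regular family. From now on one such family is fixed.

The time elapsed and the angle swept between two consecutive pericentres are
\begin{equation}\label{eq-tT}
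\tau(y)=\int_{r_-}^{r_+}\frac{\partial_h\Phi}{\sqrt{\Phi-L^2}}\frac{\dd r}{r},\qquad
\Theta(y)=\int_{r_-}^{r_+}\frac{2L}{\sqrt{\Phi-L^2}}\frac{\dd r}{r}.
\end{equation}
These functions are of class $\mathcal C^1$, since the flow is $\mathcal C^1$ and, by \eqref{eq-radial}, transversal to $\{\langle x,p\rangle=0\}$. Differentiating the radial action $W=2\int_{r_-}^{r_+}\sqrt{\Phi-L^2}\,\dd r/r$ gives the classical identity
\begin{equation}\label{eq-W}
\dd W=\tau\,\dd h-\Theta\,\dd L .
\end{equation}
In particular $W\in\mathcal C^2(\OO)$.

Let $\St$ be the Stiefel manifold of orthonormal pairs $e=(u,v)$ in $\R^d$. It is closed and connected, has dimension $2d-3$, and carries the free circle action
\[
R_\theta(u,v)=(u\cos\theta+v\sin\theta,\,-u\sin\theta+v\cos\theta).
\]
The pericentres are parametrized by the embedding $\iota(e,y)=(r_-(y)u,\,Lv/r_-(y))$, and
\begin{equation}\label{eq-return}
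\phi_0^{\tau(y)}(\iota(e,y))=\psi^{\Theta(y)}(\iota(e,y))=\iota(R_{\Theta(y)}e,y).
\end{equation}
Consequently, the map
\[
\Lambda\colon\St\times\T\times\OO\to\R^{2d},\qquad \Lambda(e,s,y)=\phi_0^{s\tau(y)}\bigl(\iota(R_{-s\Theta(y)}e,y)\bigr),
\]
is well defined. It is a local $\mathcal C^1$ diffeomorphism, by transversality. It is also injective: the first integrals determine $y$, the radial phase determines $s$, and then $e$ is determined. We set
\[
\MM_y=\Lambda(\St\times\T\times\{y\}).
\]
The solutions in $\MM_y$ are $T$-periodic exactly when $n\tau(y)=T$ and $n\Theta(y)=2\pi k$ for some positive integers $n,k$. The period $T$ is minimal when $n$ and $k$ are coprime, and then $n$ is the number of pericentres. In the periodic case, $\MM_y$ is the manifold \eqref{def-M} seen in phase space.

\subsection{Topological invariants}\label{sec-3.2}

Let $\Z_n$ act on $\St$ through $R_{2\pi/n}$, and define
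\[
\nu(d,n)=\cat(\St/\Z_n).
\]
We estimate this number by the genus method of Krasnosel'skii and Schwarz \cite{Sc}; see \cite{BlKa} for its use with other finite group actions on Stiefel manifolds.

\begin{proposition}\label{prop-top}
The following hold.
\begin{itemize}
\item[$(i)$] The cup-length of $\St\times\T$ over $\Z_2$ is at least $4$ if $d=3$, and at least $3$ if $d\ge4$.
\item[$(ii)$] If $d=3$ or $n\ge3$, then $\nu(d,n)=2d-2$. For $d\ge4$, one has $\nu(d,2)\ge d$ and $\nu(d,1)\ge3$.
\end{itemize}
\end{proposition}

\begin{proof}
The manifold $\St$ is the unit tangent bundle of $\mathbb S^{d-1}$, whose Euler number is even. Hence it has $\Z_2$-classes of degrees $d-2$ and $d-1$ with non-zero product. If $d=3$, then $\St\cong SO(3)\cong\R P^3$ has cup-length $3$. This proves $(i)$ and $\nu(d,1)\ge3$.

Since $\St$ is $(d-3)$-connected, the class $\kappa\in H^1(\St/\Z_2;\Z_2)$ of the double cover satisfies $\kappa^{d-2}\ne0$. By Poincar\'e duality, $\kappa^{d-2}$ has non-zero product with a class of degree $d-1$. Thus $\nu(d,2)\ge d$.

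We always have $\nu(d,n)\le\dim\St+1=2d-2$. For the opposite inequality we use the following fact. Let $\Z_q$ act freely on a closed manifold $X$, and let $m=\cat(X/\Z_q)$. The covering is trivial over $m$ open sets which cover $X/\Z_q$. A partition of unity then gives an equivariant map from $X$ to the $m$-fold join of $\Z_q$. So the classifying map $X/\Z_q\to B\Z_q$ factors, up to homotopy, through a complex of dimension $m-1$. If this map is non-zero on $H^j(\,\cdot\,;\Z_q)$, then $m\ge j+1$. Recall also that, for $q\ge2$, the inclusion of the lens space $\mathbb S^j/\Z_q$ ($j$ odd) in $B\Z_q=\mathbb S^\infty/\Z_q$ is an isomorphism on $H^j(\,\cdot\,;\Z_q)\cong\Z_q$.

If $d=3$, then $R_\theta$ is right multiplication in $SO(3)$ by a rotation about a fixed axis. Therefore $\St/\Z_n$ is the lens space $\mathbb S^3/\Z_{2n}$, and $\nu(3,n)\ge4$.

Now let $n\ge3$. Setting $w=u+iv$ identifies $\St$ with $\{w\in\mathbb C^d\colon\sum w_j^2=0,\ |w|^2=2\}$, and $R_\theta$ with multiplication by $e^{-i\theta}$. The vector $w'=(w_1,\dots,w_{d-1})$ never vanishes on $\St$, so $w\mapsto w'/|w'|$ is a map of principal circle bundles $\St\to\mathbb S^{2d-3}$. It covers the projection of the quadric $\{\sum w_j^2=0\}\subset\mathbb CP^{d-1}$ onto $\mathbb CP^{d-2}$, which is holomorphic and generically two-to-one. Hence the induced map $\St/\Z_n\to\mathbb S^{2d-3}/\Z_n$ of oriented manifolds has degree $\pm2$. The classifying map of $\St/\Z_n$ thus acts on $H^{2d-3}(\,\cdot\,;\Z_n)\cong\Z_n$ as multiplication by $\pm2$. This is non-zero since $n\ge3$, and so $\nu(d,n)\ge2d-2$.
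\end{proof}

\section{Variational tools}\label{sec-4}

The first lemma is the Lusternik--Schnirelmann argument on an isolating block, cf.~\cite{CoZe}. We give the proof because we need to count critical values of functions which are only $\mathcal C^1$.

\begin{lemma}\label{lem-LS}
Let $F,\beta_1,\beta_2$ be $\mathcal C^1$ functions and $Y$ a $\mathcal C^1$ vector field on a manifold. Suppose that $\NN=\{\beta_1\ge0,\ \beta_2\ge0\}$ is compact, and set $\NN^-=\NN\cap\{\beta_1=0\}$, $\NN^+=\NN\cap\{\beta_2=0\}$. Assume that
\[
\dd\beta_1(Y)<0\ \text{on }\NN^-,\qquad \dd\beta_2(Y)>0\ \text{on }\NN^+,\qquad \dd F(Y)<0\ \text{on }\NN^-\cup\NN^+ .
\]
If $F$ has finitely many critical points in $\NN$, with $m$ distinct critical values, then $\NN$ is covered by relatively open sets $O_0,\dots,O_m$ with the following properties. The set $O_0$ deformation retracts onto $\NN^-$, and is empty if $\NN^-$ is. For $j\ge1$, the inclusion $O_j\to\NN$ is homotopic to a locally constant map.
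\end{lemma}

\begin{proof}
A partition of unity provides a locally Lipschitz vector field $X$ which equals $Y$ near $\NN^-\cup\NN^+$, vanishes at the critical points in $\NN$, and satisfies $\dd F(X)<0$ elsewhere in $\NN$. Its orbits leave $\NN$ only through $\NN^-$, and transversally. Stopping them there gives a continuous semiflow $\pi^t$ on $\NN$. The set $O_0$ of points which reach $\NN^-$ is open and deformation retracts onto $\NN^-$.

Let $c_1>\dots>c_m$ be the critical values, and let $\mathcal B\subset\NN$ be a union of disjoint open balls around the critical points. On the compact set $\NN\setminus O_0$, the function $F_\infty=\inf_{t\ge0}F\circ\pi^t$ is upper semicontinuous and takes values in $\{c_1,\dots,c_m\}$. Hence $\mathcal K_j=\{F_\infty\ge c_j\}$ is compact and forward invariant. The set $\mathcal K_j\cap\{F\le c_j\}$ consists of critical points, so $\mathcal K_j\cap\{F\le c_j+\epsilon\}\subset\mathcal B$ for some $\epsilon>0$.

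Suppose that $O_1,\dots,O_{j-1}$ cover $\mathcal K_{j-1}$, where $\mathcal K_0=\emptyset$. On the compact set $C=\mathcal K_j\setminus(O_1\cup\dots\cup O_{j-1})$ we have $F\circ\pi^t\downarrow c_j$, uniformly by Dini's theorem. So $\pi^t(C)\subset\mathcal B$ for some $t$, and we take $O_j=(\pi^t)^{-1}(\mathcal B)$.
\end{proof}

The second lemma obtains a suitable block from a degree condition. The critical points of the function $S$ below need not be isolated.

\begin{lemma}\label{lem-deg}
Let $M$ be a closed manifold with cup-length at least $l$ over $\Z_2$. Let $\Omega\subset\R^2$ be open and bounded, and let $S$ be of class $\mathcal C^2$ near $\overline\Omega$, with $\nabla S\ne0$ on $\partial\Omega$ and $\deg(\nabla S,\Omega,0)\ne0$. Then there is $\eta>0$ such that every $F\in\mathcal C^1(M\times\Omega)$ satisfying
\begin{equation}\label{eq-close}
|\nabla_yF(\cdot,y)-\nabla S(y)|\le\tfrac12|\nabla S(y)|+\eta,\quad\text{for every }y\in\Omega,
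\end{equation}
has at least $l+1$ critical points.
\end{lemma}

\begin{proof}
Let $Z\subset\Omega$ be the compact set of critical points of $S$. Take a smooth $\chi\colon\R^2\to[0,1]$ which vanishes near $Z$ and equals $1$ outside a compact subset of $\Omega$. Choose $\gamma>0$ with $\gamma|\nabla\chi|\le\frac12|\nabla S|$ on $\Omega$.

By the Morse--Sard theorem for $\mathcal C^2$ functions of two variables, $S(Z)$ has measure zero. So $S(Z)$ is covered by finitely many disjoint open intervals of length less than $\gamma$, with endpoints outside $S(Z)$. By additivity of the degree, one of them, say $(c,c')$, satisfies $\deg(\nabla S,\Omega\cap\{c<S<c'\},0)\ne0$. On $\Omega$, set
\[
\beta_1=S-c,\qquad \beta_2=c'-S-\gamma\chi,\qquad Y=-\nabla S,
\]
and define $\NN,\NN^\pm\subset\Omega$ as in Lemma~\ref{lem-LS}. Since $\chi\le(c'-c)/\gamma<1$ on $\NN$, this set is compact. Moreover, $\NN\cap Z=Z\cap\{c<S<c'\}$, the sets $\NN^\pm$ do not meet $Z$, and
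\[
\dd\beta_1(Y)=-|\nabla S|^2,\qquad \dd\beta_2(Y)\ge\tfrac12|\nabla S|^2 .
\]
Thus $\NN$ is an isolating block for $-\nabla S$, with exit set $\NN^-$. The Poincar\'e--Hopf formula for such blocks (see \cite{Mc} or \cite[Chapter~II]{Ch}) states that the Euler characteristic of $(\NN,\NN^-)$ equals $\deg(\nabla S,\operatorname{int}\NN,0)$. Hence there is a non-zero class $\kappa_0\in H^*(\NN,\NN^-;\Z_2)$.

Fix $\eta>0$ with $2\eta<|\nabla S|$ on $\NN^-\cup\NN^+$. By \eqref{eq-close}, $\dd F(0,Y)<0$ on $M\times(\NN^-\cup\NN^+)$. Suppose that $F$ has at most $l$ critical points. Then Lemma~\ref{lem-LS} gives a cover $O_0,\dots,O_l$ of $M\times\NN$, some members possibly being empty. Let $\kappa_1,\dots,\kappa_l\in H^*(M;\Z_2)$ have positive degrees and non-zero product. For each $j\ge0$, the pull-back of $\kappa_j$ comes from $H^*(M\times\NN,O_j)$. Therefore the product of all these pull-backs vanishes in $H^*(M\times\NN,M\times\NN^-)$, contradicting the K\"unneth formula.
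\end{proof}

\section{Statement and proof of the main results}\label{sec-5}

\subsection{The main results}\label{sec-5.1}

We assume $(H_1)$--$(H_3)$ and $d\ge3$, and we keep the regular family $\OO$ of Section~\ref{sec-3.1}. In each statement, $K\subset(0,+\infty)$ is any compact interval whose interior contains $[r_-(y),r_+(y)]$ for all the parameters $y$ involved. A solution $z$ of \eqref{eq-HS}, taken with a period $T'$, is called \emph{$\sigma$-close to $(\MM_y,T)$} if $|T'-T|<\sigma$ and, for some $z^*\in\MM_y$,
\[
|z(t)-\phi_0^t(z^*)|<\sigma,\quad\text{for every }t\in[0,T'].
\]

\begin{theorem}\label{th-period}
Let $T>0$, let $n,k$ be positive integers, and let $D$ be a bounded open set with $\overline D\subset\OO$. Assume that $(\tau,\Theta)\ne(T/n,2\pi k/n)$ on $\partial D$ and that
\begin{equation}\label{hp-deg}
\deg\bigl((\tau,\Theta),D,(T/n,2\pi k/n)\bigr)\ne0 .
\end{equation}
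Then for every $\sigma>0$ there is $\delta>0$ with the following property. If $(U,A)$ is $T$-periodic in time and $\|(U,A)\|_K<\delta$, then \eqref{eq-HS} has at least five $T$-periodic solutions if $d=3$, and at least four if $d\ge4$. Each of them is $\sigma$-close to $(\MM_y,T)$ for some $y\in D$ with $(\tau,\Theta)(y)=(T/n,2\pi k/n)$.
\end{theorem}

\begin{theorem}\label{th-energy}
Let $n,k$ be coprime positive integers and let $\{h\}\times[L_1,L_2]\subset\OO$. Assume that
\begin{equation}\label{hp-sign}
\bigl(\Theta(h,L_1)-2\pi k/n\bigr)\bigl(\Theta(h,L_2)-2\pi k/n\bigr)<0 .
\end{equation}
Then for every $\sigma>0$ there is $\delta>0$ with the following property. If $(U,A)$ is time-independent and $\|(U,A)\|_K<\delta$, then \eqref{eq-HS} has at least $\nu(d,n)$ closed orbits of energy $h$. In particular, it has at least four if $d=3$, and at least $2d-2$ if $n\ge3$. Each of them, with its minimal period, is $\sigma$-close to $(\MM_y,n\tau(y))$ for some $y\in\{h\}\times(L_1,L_2)$ with $\Theta(y)=2\pi k/n$. If the magnetic field $(\mathrm{D}_xA)^\top-\mathrm{D}_xA$ vanishes, these orbits can be chosen distinct also up to time-inversion.
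\end{theorem}

Suppose now that $\MM_{y^*}$, with $y^*=(h^*,L^*)$, consists of $T$-periodic solutions, so that $n\tau(y^*)=T$ and $n\Theta(y^*)=2\pi k$. We say that $\MM_{y^*}$ \emph{persists at fixed period} if for every $\sigma>0$ there is $\delta>0$ such that, for all $T$-periodic $(U,A)$ with $\|(U,A)\|_K<\delta$, system \eqref{eq-HS} has a $T$-periodic solution $\sigma$-close to $(\MM_{y^*},T)$. \emph{Persistence at fixed energy} is defined in the same way, with $T$ the minimal period, time-independent $(U,A)$, and periodic solutions of energy $h^*$.

\begin{theorem}\label{th-iff}
In the above setting, the following hold.
\begin{itemize}
\item[$(i)$] $\MM_{y^*}$ persists at fixed energy if and only if $L^*$ is not a local extremum point of $\Theta(h^*,\cdot)$.
\item[$(ii)$] Assume that $\mathrm{D}(\tau,\Theta)(y^*)$ is not the zero matrix. Then $\MM_{y^*}$ persists at fixed period if and only if every neighborhood of $y^*$ contains a set $D$ satisfying the hypotheses of Theorem~\ref{th-period}.
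\end{itemize}
When these conditions hold, the numbers of solutions $\sigma$-close to $(\MM_{y^*},T)$ are at least those in Theorems~\ref{th-energy} and~\ref{th-period}, respectively. When they fail, persistence already fails for $A=0$ and $U=U(|x|)$.
\end{theorem}

\begin{proposition}\label{prop-sharp}
Assume in addition that $f$ and $V$ are smooth on $(0,a)$ and $(0,+\infty)$, that $T$ is the minimal period, and that $\partial_L\Theta(y^*)\ne0$. Then there are $\sigma>0$ and a smooth time-independent pair $(U_1,A_1)$ such that, for all small $\varepsilon\ne0$, system \eqref{eq-HS} with $(U,A)=\varepsilon(U_1,A_1)$ has exactly $4\lfloor d/2\rfloor$ closed orbits of energy $h^*$ which are $\sigma$-close to $(\MM_{y^*},T)$. Hence the count in Theorem~\ref{th-energy} is optimal for $d=3$, and for every odd $d$ if $n\ge3$.
\end{proposition}

\begin{remark}
By \eqref{eq-W}, the planar problem has actions $(W/2\pi,L)$ and frequencies $(2\pi/\tau,\Theta/\tau)$. So the hypotheses of \cite[Theorems~5.8 and~5.9]{BFP26} are the conditions \eqref{eq-nd}. They imply \eqref{hp-deg} and \eqref{hp-sign}, respectively, on arbitrarily small neighborhoods of $y^*$. Both theorems of \cite{BFP26} therefore follow from Theorem~\ref{th-iff}, the second with four orbits in place of one.
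\hfill$\lhd$
\end{remark}

\begin{remark}
Degenerate manifolds which persist do exist. Take $f(s)=s$ and $h=0$. Given $\beta>0$ on $[-2,2]$, define $V=\Phi/(2r^2)$ on an interval by
\[
\Phi=\frac1{1+s^2},\qquad \log r=\int_0^s\frac{\beta(t)}{\sqrt{1+t^2}}\,\dd t,\qquad |s|\le2 .
\]
Then \eqref{eq-tT} gives $\Theta(0,L)=\int_0^{2\pi}\beta(Y\sin t)\,\dd t$, where $Y^2=L^{-2}-1$. For small $\eta\ne0$, a suitable even polynomial $\beta$ close to $k/n$ yields $\Theta(0,L)=2\pi k/n+\eta(Y^2-1)^3$. At $L^*=1/\sqrt2$ this function has zero derivative and no extremum.
\hfill$\lhd$
\end{remark}

\subsection{The fixed-period problem}\label{sec-5.2}

\begin{proof}[Proof of Theorem~\ref{th-period}]
Let $S=nW+2\pi kL-Th$ and $\mu=(\HH_0,\mathcal L)$. By \eqref{eq-W},
\[
\nabla S=(n\tau-T,\ 2\pi k-n\Theta),
\]
so $\deg(\nabla S,D,0)\ne0$. Let $Z$ be the set of zeros of $\nabla S$ in $D$.

Write $\phi=\phi^T$. For small $\delta$, Poincar\'e's generating function
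\[
F(z)=\mathcal A_T(z)+\tfrac12\omega(\phi(z),z)
\]
is defined and $\mathcal C^1$ near $\Lambda(\St\times\T\times\overline D)$. From \eqref{eq-exact} we get
\begin{equation}\label{eq-dF}
\dd F_z(w)=\tfrac12\,\omega\bigl(\phi(z)-z,\ (I+\dd\phi_z)w\bigr).
\end{equation}
So, wherever $I+\dd\phi_z$ is invertible, the critical points of $F$ are the fixed points of $\phi$.

We first examine the unperturbed map $\phi_0=\phi_0^T$ and its function $F_0$. By \eqref{eq-return}, $\phi_0^{\tau(y)}=\psi^{\Theta(y)}$ on $\MM_y$. Hence
\begin{equation}\label{eq-phi0}
\phi_0(z)=\phi_0^{-\partial_hS(y)}\bigl(\psi^{-\partial_LS(y)}(z)\bigr),\qquad y=\mu(z).
\end{equation}
If $y\in Z$, differentiation gives $\dd\phi_0=I+N$, with
\[
Nw=-\dd(\partial_hS\circ\mu)(w)\,X_{\HH_0}-\dd(\partial_LS\circ\mu)(w)\,X_{\mathcal L}.
\]
Since $\dd\mu$ vanishes on $X_{\HH_0}$ and $X_{\mathcal L}$, we have $N^2=0$. Thus $I+\dd\phi_0$ is invertible at these points.

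Formula \eqref{eq-phi0} also gives, uniformly for $y\in\overline D$,
\[
\phi_0(z)-z=-X_{S\circ\mu}(z)+O(|\nabla S(y)|^2).
\]
Moreover, $\mu\circ\phi_0=\mu$ and $\mu\in\mathcal C^2$ imply $\dd\mu_z\circ(\dd\phi_0)_z=\dd\mu_z+O(|\nabla S(y)|)$. Inserting both estimates in \eqref{eq-dF}, we find $\dd F_0=\dd(S\circ\mu)+O(|\nabla S(y)|^2)$. Since $\mu(\Lambda(e,s,y))=y$, there is $C>0$ such that
\begin{equation}\label{eq-F0}
|\nabla_y(F_0\circ\Lambda)-\nabla S|\le C|\nabla S|^2\quad\text{on }\St\times\T\times\overline D .
\end{equation}

Choose an open neighborhood $\Omega$ of $Z$, with $\overline\Omega\subset D$, so small that for every $y\in\overline\Omega$:
\begin{itemize}
\item $C|\nabla S(y)|\le\frac12$, and $I+\dd\phi_0$ is invertible on $\MM_y$;
\item on $[0,T]$, every unperturbed solution in $\MM_y$ stays within $\sigma/2$ of a solution in $\MM_{y'}$, for some $y'\in Z$.
\end{itemize}
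By excision, $\deg(\nabla S,\Omega,0)\ne0$. Let $\eta$ be given by Lemma~\ref{lem-deg} for $M=\St\times\T$. As $\delta\to0$ we have $\phi\to\phi_0$ in $\mathcal C^1$, hence $\dd F\to\dd F_0$ uniformly by \eqref{eq-dF}. For small $\delta$, therefore, $I+\dd\phi$ is invertible on $\Lambda(M\times\overline\Omega)$, and by \eqref{eq-F0} the function $F\circ\Lambda$ satisfies \eqref{eq-close}. Lemma~\ref{lem-deg} and Proposition~\ref{prop-top}$(i)$ give the stated number of fixed points of $\phi$ in $\Lambda(M\times\Omega)$. The corresponding solutions are $\sigma$-close as required if $\delta$ is small enough.
\end{proof}

\subsection{The fixed-energy problem}\label{sec-5.3}

\begin{proof}[Proof of Theorem~\ref{th-energy}]
Set $g(L)=\Theta(h,L)-2\pi k/n$. We proceed in four steps.

\smallskip
\emph{Step 1. The return map.}
On $\Sigma=\St\times(0,+\infty)$ consider $\lambda_\Sigma=L\langle v,\dd u\rangle$. This is the Liouville form of $T^*\mathbb S^{d-1}$ minus the zero section, so $\omega_\Sigma=\dd\lambda_\Sigma$ is symplectic. The maps $R_\theta$, acting on the first factor, preserve $\lambda_\Sigma$. Their generator $\xi$ satisfies $\lambda_\Sigma(\xi)=L$, and hence $\omega_\Sigma(\xi,\cdot)=-\dd L$.

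Let $(e,L)$ vary in a fixed small neighborhood of $\St\times[L_1,L_2]$. Since $r_-$ is a simple zero, for small $\delta$ the equation $\HH(ru,Lv/r)=h$ has a unique solution $r=r(e,L)$ near $r_-(h,L)$. The $\mathcal C^1$ map $\iota_\HH(e,L)=(ru,Lv/r)$ parametrizes the part of $\{\HH=h,\ \langle x,p\rangle=0\}$ near the unperturbed pericentres, and $\iota_\HH^*\lambda=\lambda_\Sigma$. The flow is transversal to this section. In these coordinates, its first return map $P$ is defined near $\St\times[L_1,L_2]$, and as $\delta\to0$ it converges in $\mathcal C^1$ to
\[
P_0(e,L)=(R_{\Theta(h,L)}e,L).
\]
By \eqref{eq-var}, $P^*\lambda_\Sigma-\lambda_\Sigma=\dd\mathcal A$, where $\mathcal A(z)$ is the integral of $\lambda$ along the orbit from $\iota_\HH(z)$ to $\iota_\HH(P(z))$.

The map $\rho=R_{2\pi k/n}$ generates the action of $\Z_n$. For $j\in\Z_n$, put $Q_j=\rho^{-j-1}\circ P\circ\rho^j$. Then $(\rho^jz_j)_{j\in\Z_n}$ is an orbit of $P$ if and only if $Q_j(z_j)=z_{j+1}$ for all $j$. Also,
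\begin{equation}\label{eq-Q}
Q_j\circ\rho=\rho\circ Q_{j+1},\qquad Q_j^*\lambda_\Sigma-\lambda_\Sigma=\dd(\mathcal A\circ\rho^j).
\end{equation}

\smallskip
\emph{Step 2. An equivariant reduction.}
Give $\Sigma$ the metric induced by $\R^{2d}\times\R$. The $R_\theta$ are isometries. Their orbits are geodesics, being great circles of a sphere containing $\St$. For $z=(e,L)$ with $|g(L)|$ small, consider the system
\begin{equation}\label{eq-red}
\exp_z^{-1}Q_j(\exp_zw_j)-w_{j+1}-\zeta=0,\qquad j\in\Z_n,
\end{equation}
in the unknowns $\zeta\in T_z\Sigma$ and $w=(w_j)\in(T_z\Sigma)^n$ with $\sum_jw_j=0$. There are as many equations as unknowns.

If $P=P_0$, then $Q_j(e,L)=(R_{g(L)}e,L)$, and $(w,\zeta)=(0,g(L)\xi)$ is a solution. Where $g(L)=0$, the linearization of \eqref{eq-red} at this solution is
\[
(w,\zeta)\mapsto\bigl((I+N)w_j-w_{j+1}-\zeta\bigr)_j,\qquad N=g'(L)\,\xi\otimes\dd L,\qquad N^2=0 .
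\]
This operator is invertible, whatever the value of $g'(L)$. Indeed, for an element of the kernel, summing over $j$ gives $\zeta=0$. Then $w_j=(I+jN)w_0$, and $w_n=w_0$ forces $Nw_0=0$. So the $w_j$ are all equal, and hence zero.

By continuity, for small $\epsilon>0$ the linearization at $(0,g\xi)$ is invertible whenever $L$ lies in $J_\epsilon=\{L\in[L_1,L_2]\colon|g(L)|\le\epsilon\}$. By \eqref{hp-sign}, $J_\epsilon$ contains an interval $J=[L_1',L_2']$ with $g(L_1')g(L_2')<0$. The number $\epsilon$ will be restricted further below, in terms of $\sigma$ and the unperturbed problem only, and $\delta$ is chosen afterwards.

For small $\delta$, the implicit function theorem gives a $\mathcal C^1$ solution $(w(z),\zeta(z))$ of \eqref{eq-red} for $z$ near $\St\times J$. It is unique in a ball of fixed radius about $(0,g\xi)$, and it tends to $(0,g\xi)$ in $\mathcal C^1$ as $\delta\to0$. By \eqref{eq-Q} and uniqueness,
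\begin{equation}\label{eq-equiv}
w_j(\rho z)=\dd\rho\,w_{j+1}(z),\qquad \zeta(\rho z)=\dd\rho\,\zeta(z).
\end{equation}

\smallskip
\emph{Step 3. The reduced action.}
Let $z_j=\exp_zw_j(z)$. The path $c_j(t,z)=\exp_z(w_{j+1}+(1-t)\zeta)$, with $t\in[0,1]$, joins $Q_j(z_j)$ to $z_{j+1}$. Define
\[
F(z)=\sum_{j\in\Z_n}\Bigl(\mathcal A(\rho^jz_j)+\int_{c_j(\cdot,z)}\lambda_\Sigma\Bigr).
\]
By \eqref{eq-equiv}, $F\circ\rho=F$. When we differentiate $F$ using \eqref{eq-var} and \eqref{eq-Q}, the boundary terms cancel in the cyclic sum. We obtain $\dd F_z=B_z(\zeta(z),\cdot)$, where $B_z$ is the bilinear form on $T_z\Sigma$ given by
\[
B_z(\zeta',z')=\sum_{j\in\Z_n}\int_0^1\omega_\Sigma\Bigl((\dd\exp_z)_{w_{j+1}+(1-t)\zeta}\,\zeta',\ \dd_zc_j(t,z)\,z'\Bigr)\,\dd t .
\]
For $P=P_0$ we have $c_j(t,z)=(R_{(1-t)g(L)}e,L)$, so the corresponding function $F_0$ satisfies
\begin{equation}\label{eq-dF0}
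\dd F_0=-n\,g(L)\,\dd L .
\end{equation}
If moreover $g(L)=0$, then $B_z(\zeta',z')=n\,\omega_\Sigma(\zeta',(I+\frac12N)z')$, which is non-degenerate. Taking first $\epsilon$ and then $\delta$ small, we may thus assume that the perturbed form $B_z$ is non-degenerate on $\St\times J$. There, $\dd F_z=0$ if and only if $\zeta(z)=0$.

A critical point $z$ therefore gives an orbit $(\rho^jz_j)_j$ of $P$, and hence a closed orbit of \eqref{eq-HS} with energy $h$ and action $\oint\lambda=F(z)$. The $n$ points $\rho^jz_j$ are distinct, being close to the points $\rho^jz$. So the minimal period is the sum of the $n$ return times. The set $J_\epsilon$ shrinks to the zero set of $g$ as $\epsilon\to0$. Hence the orbit is $\sigma$-close as required when $\epsilon$ and $\delta$ are small.

\smallskip
\emph{Step 4. Counting the orbits.}
By \eqref{eq-dF0}, for small $\delta$ the derivative $\partial_LF$ has opposite signs on the two boundary components of the connected manifold $\NN=(\St/\Z_n)\times J$. Thus Lemma~\ref{lem-LS} applies to $F$ or to $-F$, with
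\[
\beta_1=1,\qquad \beta_2=(L-L_1')(L_2'-L),\qquad Y=(L_1'+L_2'-2L)\,\partial_L .
\]
It follows that $F$ has either infinitely many critical points or at least $\cat(\NN)=\nu(d,n)$ critical values.

For small $w$ with $\sum_jw_j=0$, the map $(z,w)\mapsto(\exp_zw_j)_j$ is injective, since it is the tubular neighborhood map of the diagonal of $\Sigma^n$. So a closed orbit comes from at most $n$ critical points. In the first case we thus get infinitely many closed orbits. In the second we get $\nu(d,n)$ closed orbits with pairwise distinct actions.

Finally, suppose that the magnetic field vanishes. Then $A$ is a gradient on $\R^d\setminus\{0\}$, and the action equals $\int\langle\varphi(\dot x),\dot x\rangle\,\dd t$. This is invariant under time-inversion, which proves the last claim.
\end{proof}

\subsection{Optimality}\label{sec-5.4}

\begin{proof}[Proof of Theorem~\ref{th-iff}]
If $L^*$ is not a local extremum point, then \eqref{hp-sign} holds for some $L_1,L_2$ arbitrarily close to $L^*$. So sufficiency and the multiplicity claims follow from Theorems~\ref{th-energy} and~\ref{th-period}, together with the continuity of $\Lambda$ and $\tau$.

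For necessity, we take $A=0$ and $U=V_\varepsilon-V$, cut off outside a neighborhood of $[r_-(y^*),r_+(y^*)]$, where $V_\varepsilon$ is one of the potentials
\[
V^{\mathrm a}_\varepsilon(r)=G\Bigl(\sqrt{\Phi(h^*,r)+\varepsilon}\big/r\Bigr)-h^*,\qquad
V^{\mathrm b}_\varepsilon(r)=V\bigl(r/(1+\varepsilon)\bigr).
\]
The first replaces $\Phi(h^*,\cdot)$ by $\Phi(h^*,\cdot)+\varepsilon$; it adapts Newton's theorem on revolving orbits. The second is a dilation. Both are $\mathcal C^2$ in $(\varepsilon,r)$. Hence $\|(U,0)\|_K\to0$ as $\varepsilon\to0$, and the perturbed maps $\tau_\varepsilon,\Theta_\varepsilon$ are $\mathcal C^1$ in $(\varepsilon,y)$ near $(0,y^*)$. From \eqref{eq-tT},
\begin{align}
\Theta^{\mathrm a}_\varepsilon\bigl(h^*,\sqrt{L^2+\varepsilon}\bigr)&=\sqrt{1+\varepsilon/L^2}\ \Theta(h^*,L),\label{eq-a}\\
(\tau^{\mathrm b}_\varepsilon,\Theta^{\mathrm b}_\varepsilon)\bigl(h,(1+\varepsilon)L\bigr)&=\bigl((1+\varepsilon)\tau(h,L),\ \Theta(h,L)\bigr).\label{eq-b}
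\end{align}
Let $\sigma$ and $\varepsilon$ be small. A $T'$-periodic solution which is $\sigma$-close to $(\MM_{y^*},T)$ has first integrals $y$ near $y^*$, and satisfies
\begin{equation}\label{eq-res}
n\tau_\varepsilon(y)=T',\qquad n\Theta_\varepsilon(y)=2\pi k .
\end{equation}
Indeed, $T'/\tau_\varepsilon(y)$ is an integer close to $n$, and then $n\Theta_\varepsilon(y)/2\pi$ is an integer close to $k$.

$(i)$ Let $L^*$ be a local minimum point and let $\varepsilon>0$ be small. By \eqref{eq-a}, $\Theta^{\mathrm a}_\varepsilon(h^*,\cdot)>2\pi k/n$ on a neighborhood of $L^*$ independent of $\varepsilon$. This rules out \eqref{eq-res} at energy $h^*$. For a local maximum point, take $\varepsilon<0$.

$(ii)$ Suppose that the degree condition fails. Then $\mathrm{D}(\tau,\Theta)(y^*)$ is not invertible, so it has rank one. After a linear change of variables in the target, write $(\tau_\varepsilon-T/n,\Theta_\varepsilon-2\pi k/n)$ as $(g_1^\varepsilon,g_2^\varepsilon)$, with $\dd g_1^0(y^*)\ne0$ and $\dd g_2^0(y^*)=0$. Take $\mathcal C^1$ coordinates $(s_1,s_2)$ centred at $y^*$, with $s_1=g_1^0$.

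If $g_2^0(0,\cdot)$ took both signs arbitrarily near $0$, there would be arbitrarily small rectangles of degree $\pm1$ near $y^*$. So we may assume that $g_2^0(0,\cdot)\ge0$ near $0$. Since $\dd g_2^0(y^*)=0$, this gives
\begin{equation}\label{eq-fold}
g_2^0(y)\ge-o(1)\,|g_1^0(y)|,\quad\text{as }y\to y^* .
\end{equation}
Modulo the range of $\mathrm{D}(\tau,\Theta)(y^*)$, the derivative $\partial_\varepsilon(\tau_\varepsilon,\Theta_\varepsilon)$ at $(0,y^*)$ has the form $(*,\Theta/(2L^2))$ for the first family, by \eqref{eq-a}, and equals $(\tau,0)$ for the second, by \eqref{eq-b}. These two vectors span $\R^2$. So, for one of the families, $c=\partial_\varepsilon g_2^\varepsilon(y^*)|_{\varepsilon=0}$ is non-zero. Choose this family, and $\varepsilon$ with $c\varepsilon>0$. For small $\varepsilon$, a zero $y$ of $(g_1^\varepsilon,g_2^\varepsilon)$ in a fixed small neighborhood of $y^*$ would satisfy $g_1^0(y)=O(\varepsilon)$ and $g_2^0(y)\le-c\varepsilon/2$. This contradicts \eqref{eq-fold}, so \eqref{eq-res} with $T'=T$ is impossible.
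\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
We use the construction of Section~\ref{sec-5.3} on a small interval $J$ around $L^*$. If $\sigma$ and $\varepsilon$ are small, a $\sigma$-close orbit meets the section at $n$ points $\rho^jz_j$, with all the $z_j$ close to one point of $\St\times\{L^*\}$. Then $z_j=\exp_zw_j$ for some $z$ and some small $w$ with $\sum_jw_j=0$. By uniqueness in \eqref{eq-red}, $w=w(z)$ and $\zeta(z)=0$. Conversely, the critical points of $F=F_\varepsilon$ approach $\St\times\{L^*\}$ as $\varepsilon\to0$. In view of \eqref{eq-equiv}, the orbits to be counted thus correspond bijectively to the critical points of $F_\varepsilon$ in $(\St/\Z_n)\times J$.

The function $F_\varepsilon$ is smooth in $(\varepsilon,z)$. By \eqref{eq-dF0} and $g'(L^*)\ne0$, the equation $\partial_LF_\varepsilon=0$ can be solved for $L=L^*+O(\varepsilon)$. This leaves a function on $\St/\Z_n$ of the form $\mathrm{const}+\varepsilon\Gamma+O(\varepsilon^2)$ in $\mathcal C^2$, where $\Gamma(e)=\partial_\varepsilon F_\varepsilon(e,L^*)|_{\varepsilon=0}$. It suffices to make $\Gamma$ a Morse function with $4\lfloor d/2\rfloor$ critical points.

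Now $F_\varepsilon(e,L^*)$ is the integral of $\lambda$ over a loop in $\{\HH=h^*\}$, made of orbit arcs and connecting paths. At $\varepsilon=0$ the connecting paths are constant, and the loop is the orbit $x_e(t)=r(t)(u\cos\theta(t)+v\sin\theta(t))$. By \eqref{eq-var},
\[
\Gamma(e)=-\int_0^T\partial_\varepsilon\HH\,\dd t=\int_0^T\bigl(U_1(x_e)+\langle A_1(x_e),\dot x_e\rangle\bigr)\,\dd t .
\]
For $1\le j\le\lfloor d/2\rfloor$, let $\Pi_j$ be the coordinate plane with complex coordinate $x_{2j-1}+ix_{2j}$. Let $C$ be the skew-symmetric matrix acting on $\Pi_j$ as multiplication by $ij$, and as zero on the last axis if $d$ is odd. Take
\[
A_1(x)=Cx,\qquad U_1(x)=\eta\,\chi(|x|)\sum_j\operatorname{Re}(x_{2j-1}+ix_{2j})^n ,
\]
where $\chi\ge0$ is a narrow bump function centred at $r_-(y^*)$.

The contribution of $A_1$ to $\Gamma$ is $\langle Cu,v\rangle\int_0^Tr^2\dot\theta\,\dd t$. On the Grassmannian of oriented planes, the critical points of $\langle Cu,v\rangle$ are the $C$-invariant planes, namely the $\Pi_j$ with either orientation. For variations $u',v'\perp\Pi_j$, the quadratic part is $\langle Cu',v'\rangle\mp\frac j2(|u'|^2+|v'|^2)$. It is non-degenerate, because $j$ is not a singular value of $C$ on $\Pi_j^\perp$. So, for $\eta=0$, the critical set of $\Gamma$ in $\St/\Z_n$ consists of $2\lfloor d/2\rfloor$ non-degenerate circles. Each is parametrized by an angle $\theta_0$ modulo $2\pi/n$.

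On each circle, the contribution of $U_1$ is $\eta\operatorname{Re}(c\,e^{in\theta_0})$, with $c=\int_0^T\chi(r)r^ne^{in\theta}\,\dd t$. We have $c\ne0$, since $e^{in\theta}=1$ at the pericentres. This function has exactly two critical points modulo $2\pi/n$, both non-degenerate. For small $\eta\ne0$, then, $\Gamma$ has the required property.
\end{proof}

\subsection{Relativistic homogeneous potentials}\label{sec-5.5}

Equation \eqref{eq-rel} corresponds to $G(s)=\sqrt{1+s^2}-1$ and $V(r)=r^{-\alpha}/\alpha$. The circular solutions with Lorentz factor $\gamma>1$ have energy
\[
h_\gamma=\gamma-1-\frac{\gamma-\gamma^{-1}}{\alpha}.
\]
When $1-\alpha+\gamma^{-2}>0$, we set
\[
\Theta_{\mathrm c}(\gamma)=\frac{2\pi}{\sqrt{1-\alpha+\gamma^{-2}}},\qquad
\Theta_*=\begin{cases}\pi,&\alpha<0,\\ \pi/(1-\alpha),&0<\alpha<1,\\ +\infty,&1\le\alpha<2.\end{cases}
\]

\begin{theorem}\label{th-rel}
For equation \eqref{eq-rel} in dimension $d\ge3$, the following hold.
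\begin{itemize}
\item[$(i)$] If $n,k$ are coprime and $2\pi k/n$ lies strictly between $\Theta_*$ and $\Theta_{\mathrm c}(\gamma)$, then Theorem~\ref{th-energy} applies with $h=h_\gamma$.
\item[$(ii)$] If $-2<\alpha<0$ and $1/2<k/n<1/\sqrt{2-\alpha}$, then Theorem~\ref{th-period} applies for every $T>0$.
\item[$(iii)$] If $\alpha\in(-3,-2)\cup(0,1)$, then some manifold of non-circular non-rectilinear periodic solutions does not persist at fixed energy. In particular, $\partial_L\Theta=0$ there.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Let $h=h_\gamma$. Since $h_1=0$ and $\alpha\,\dd h_\gamma/\dd\gamma=-(1-\alpha+\gamma^{-2})$, we have $\alpha h<0$. Put $E=1+h+V(r)$. Then $\Phi=r^2(E^2-1)$ on $(0,R)$, where $V(R)=-h$. Consider $\ell=\frac12\log\Phi$ as a function of $s=\log r$. We have
\[
\ell'=1-\frac{r^{-\alpha}}{E-E^{-1}},\qquad \Theta=2\int\frac{\dd s}{\sqrt{e^{2\ell}/L^2-1}} .
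\]
The critical points of $\ell$ are given by $h_E=h$, and at them $\ell''=-(1-\alpha+E^{-2})$. So $E=\gamma$ gives a non-degenerate maximum of $\Phi$, whose value we call $L_{\mathrm c}^2$. As $L\uparrow L_{\mathrm c}$, we get $\Theta\to2\pi/\sqrt{-\ell''}=\Theta_{\mathrm c}(\gamma)$. It remains to show that $\Theta\to\Theta_*$ at the other end of the family.

If $1<\alpha<2$, there is exactly one other critical point, a non-degenerate minimum at a smaller radius. If $\alpha=1$, there is no other critical point and $\Phi=1+O(r)$ as $r\to0$. Let $L^2$ decrease to the minimum value in the first case, and to $1$ in the second. The limiting integral for $\Theta$ diverges, so $\Theta\to+\infty$ by Fatou's lemma.

If $\alpha<1$, the critical point is unique and $\Phi$ vanishes at both ends of $(0,R)$. So $L$ ranges over $(0,L_{\mathrm c})$. As $L\to0$, a fixed compact neighborhood of the critical point contributes $o(1)$ to $\Theta$. On each of the two remaining branches, the substitution $\cos t=Le^{-\ell}$ turns the contribution into $2\int\dd t/|\ell'|$, over an interval tending to $(0,\pi/2)$. Now $\ell'\to-\infty$ as $r\to R$, while $\ell'\to\min\{1,1-\alpha\}$ as $r\to0$. Dominated convergence gives $\Theta\to\Theta_*$.

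\smallskip
For the remaining claims we rescale. If $\alpha<1$, $\alpha h<0$ and $h>-2$, then
\begin{equation}\label{eq-scale}
\Phi(h,R\varrho)=R^2|h|(h+2)\,\varrho^2\,|1-\varrho^{-\alpha}|\,(1-q\varrho^{-\alpha}),\qquad q=\frac h{h+2}.
\end{equation}
So $\Theta$ depends only on $q$ and $l=L/L_{\mathrm c}\in(0,1)$, and it extends continuously to $q=0$.

\smallskip
$(ii)$ Here $\ell'=1+\frac\alpha2\bigl(\frac{\varrho^{-\alpha}}{1-\varrho^{-\alpha}}+\frac{q\varrho^{-\alpha}}{1-q\varrho^{-\alpha}}\bigr)$, and $\ell''<0$ for all $q$ in the compact interval $[0,1]$. Hence the two limits found in $(i)$ are uniform in $q$. Since $\Theta_{\mathrm c}\ge2\pi/\sqrt{2-\alpha}$, there are $l_1<l_2$ such that, for every $h>0$, we have $\Theta<2\pi k/n$ at $l=l_1$ and $\Theta>2\pi k/n$ at $l=l_2$.

For $l\in[l_1,l_2]$, formula \eqref{eq-scale} and compactness show that $\tau=2\int Er(\Phi-L^2)^{-1/2}\,\dd r$ lies between two constant positive multiples of
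\[
\frac{R\,(1+h)}{\sqrt{h(h+2)}},\qquad R=(|\alpha|h)^{1/|\alpha|}.
\]
As $|\alpha|<2$, this quantity tends to $0$ for $h\to0$ and to $+\infty$ for $h\to+\infty$. So, for small $h_1$ and large $h_2$, the map $(\tau-T/n,\Theta-2\pi k/n)$ satisfies the Poincar\'e--Miranda sign conditions on $[h_1,h_2]\times[l_1,l_2]$. Its degree there is $\pm1$.

\smallskip
$(iii)$ We first show that $\Theta$ has no local extremum as a function of both $h$ and $L$. Let
\[
\kappa=\frac{r_-}{r_+},\qquad Q(t)=\frac{r_+^2}{L^2}\Bigl(\bigl(1+h+r_+^{-\alpha}t/\alpha\bigr)^2-1\Bigr),
\]
so that
\[
\Theta=2\int_\kappa^1\frac{\dd\varrho}{\varrho\sqrt{\varrho^2Q(\varrho^{-\alpha})-1}} .
\]
The quadratic polynomial $Q$ satisfies $Q(1)=1$ and $Q(\kappa^{-\alpha})=\kappa^{-2}$. It is therefore determined by $\kappa$ and by its leading coefficient $\beta=r_+^{2-2\alpha}/(\alpha L)^2$. Between these two nodes, $Q$ is strictly decreasing in $\beta$. So $\Theta$ is strictly increasing in $\beta$ for fixed $\kappa$. On the other hand, the minimum value of $Q$ determines $r_+/L$, then $\beta$ determines $r_+$, and the position of the vertex determines $h$. Hence $(h,L)\mapsto(\kappa,\beta)$ is continuous and injective, and so open by invariance of domain. This excludes local extrema.

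Next, suppose that for some $h_0$ the function $\Theta(h_0,\cdot)$ takes a value below both of its limits at the endpoints. Choose $[L_1,L_2]$ on which its minimum is attained only at interior points. The same is then true for $h$ near $h_0$. The minimum value depends continuously on $h$, and it is not constant near $h_0$, by the previous paragraph. So it belongs to $2\pi\mathbb Q$ for some $h$, and Theorem~\ref{th-iff}$(i)$ gives the claim. The same argument works for a value above both limits.

If $-3<\alpha<-2$, take $h_0=h_\gamma$ with $\gamma^{-2}=3+\alpha$. Then both limits equal $\pi$. Either the above argument applies, or $\Theta(h_0,\cdot)\equiv\pi$ and Theorem~\ref{th-iff}$(i)$ applies directly.

If $0<\alpha<1$, consider the profile in \eqref{eq-scale} with $q=0$. For it, $\ell'\to1-\alpha/2$ as $\varrho\to0$, so the argument in $(i)$ gives $\Theta\to2\pi/(2-\alpha)$ as $l\to0$. This number is less than both $\Theta_*$ and $2\pi/\sqrt{2-\alpha}=\inf_\gamma\Theta_{\mathrm c}(\gamma)$. Fixing first a small $l$ and then $h_0<0$ close to $0$, we obtain a value of $\Theta(h_0,\cdot)$ below both limits.
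\end{proof}

\end{document}
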